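\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathcal{R}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Sharp Bounds on the Minimum of the Configurational Entropy Rate in Tsallis Holographic and General Dark Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The rate of change of configurational entropy has a minimum at a scale factor $a_{DE}$. On numerical evidence, this minimum has been identified with the onset of cosmic acceleration and used to constrain Tsallis holographic dark energy (THDE). We prove that it occurs strictly earlier. For a smooth dark energy with an arbitrary equation of state $\omega(a)$, the deceleration parameter at the minimum obeys $q\geq 24\sqrt{23}-115=0.09995\ldots$, provided the matter fraction has not fallen below $1/25$. If $\omega\leq0$ then $q>1/10$, and this constant is optimal. If $-1\leq\omega\leq0$ then $q\geq q_\Lambda\simeq0.177$, with equality only for $\Lambda$CDM. We also prove that the minimum exists and is unique for the Hubble, particle horizon, Granda--Oliveros and Ricci cutoffs, in explicit parameter ranges. For the Hubble cutoff the relation between $a_{DE}$ and the non-additivity parameter $\delta$ is not linear. Instead, the matter fraction at the minimum increases strictly from $1/3$ to $1$ as $\delta$ runs from $1$ to $\infty$, and so determines $\delta$ uniquely.
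\end{abstract}

\section{Introduction}

The cosmological constant accounts for the accelerated expansion with a single number, but its origin is unknown. This has motivated many dynamical alternatives, together with diagnostics meant to tell them apart.

Holographic models tie the dark energy density to an infrared (IR) cutoff \cite{cohen,li}. The entropy of Tsallis and Cirto \cite{tsallis} leads to the THDE model of \cite{tavayef}. In \cite{notes}, its background was studied for several cutoffs, including those of Granda and Oliveros (GO) \cite{go} and of Ricci type \cite{ricci}. In \cite{das26}, structure formation was used to compare cutoffs.

One proposed diagnostic is the configurational entropy $\Phi$ of the matter distribution \cite{pandey,pd}. In \cite{dp}, Das and Pandey found numerically that $d\Phi/da$ has a minimum, and fitted its position for several equations of state. In \cite{dph}, they treated the Li and Barrow models and associated the minimum with the beginning of acceleration. In \cite{bhatta}, Bhattacharjee considered THDE with four cutoffs, constrained $\delta$ by matching the minimum to the observed transition redshift, and reported a linear relation between $\delta$ and $a_{DE}$ in each case. The entropy rate has since been used in \cite{mutual,cg,pandey26}. As far as we know, neither the uniqueness of the minimum nor its position relative to the transition has been established analytically. The closest analytic results concern other quantities. They are the global study of the growth index in \cite{calderon}, and the universal ratio between the turnover of $f\sigma_8$ and the onset of acceleration found by Sen and Mukherjee \cite{sen}.

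Here we settle both questions. Theorem~\ref{T1} bounds the deceleration parameter at the minimum for arbitrary histories $\omega(a)$. Theorem~\ref{T2} is a uniqueness criterion, which we verify for the four cutoffs. Theorem~\ref{T3} replaces the linear fit for the Hubble cutoff by a one-to-one relation. We use the exact linear growth equation throughout, whereas \cite{dp,dph,bhatta} use a fit of the form $f=\Omega_m^\gamma$.

Section~\ref{S2} contains the model-independent results, Section~\ref{S3} applies them to THDE, and Section~\ref{S4} concludes. We set $8\pi G=1$. Quoted scale factors refer to $\Omega_{m0}=0.315$ \cite{planck}.

\section{Configurational entropy and growth rate}\label{S2}

\subsection{Evolution equations}

Consider an expanding flat FRW universe in Einstein gravity. It contains conserved dust, with density parameter $\Omega\in(0,1)$, and a dark energy that does not cluster, with continuous equation of state $\omega(a)$. A prime denotes $d/dN$, where $N=\ln a$. We write
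\begin{equation}
\ep=\tfrac12-q=-\tfrac32\omega(1-\Omega),\qquad \Omega'=-2\ep\Omega .
\end{equation}
The growth rate $f=D'/D$ of the growing mode $D$ satisfies
\begin{equation}\label{growth}
f'+f^2+(1-q)f=\tfrac32\Omega .
\end{equation}
The equation adopted in \cite{dp,dph,bhatta} for $\Phi=-\int\rho\ln\rho\,dV$ is
\begin{equation}\label{entropy}
\frac{d\Phi}{da}+\frac3a(\Phi-\Psi)+\kappa\,\frac{fD^2}{a}=0,
\end{equation}
where the mass $\Psi$ and the amplitude $\kappa>0$ are treated as constants. We take Eq.~\eqref{entropy} as the definition of the diagnostic, and discuss an alternative in Section~\ref{comoving}. The dissipation rate is $\R=-d\Phi/da$.

For constant $\Omega$ the growing mode has the familiar rate $f_0(\Omega)=(\sqrt{1+24\Omega}-1)/4$ (see e.g.\ \cite{linder}). We allow two kinds of initial data.
\begin{enumerate}
\item[(I)] At some $a_i>0$, $\Phi=\Psi$ and $f=f_0(\Omega)$.
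\item[(II)] There is a matter era: as $a\to a_i=0$, $\Omega\to\Omega_i\in(\frac13,1]$, $f\to f_0(\Omega_i)$ and $\Phi\to\Psi$.
\end{enumerate}
In both cases $\Psi-\Phi=\kappa a^{-3}\int_{a_i}^a a^2fD^2\,da$. In case (II) we have $f_0(\Omega_i)>1/2$, so $D^2/a\to0$ and $\R\to0^+$ as $a\to0$.

We use the variables
\begin{equation}
\begin{gathered}
s=\sqrt\Omega,\quad u=\frac fs,\quad y=\frac{\Psi-\Phi}{\kappa D^2},\quad
\sigma=\frac{3\Omega}{2f}+f,\quad \mu=\frac{3\Omega}{2f}-f,\quad \eta=\frac12-\mu,\\
\zeta=4-\frac{12y}{f},\qquad h=\sigma-1+q,\qquad Q=\zeta+1-\sigma .
\end{gathered}
\end{equation}
Note that $\sigma^2=6\Omega+\mu^2$. Equations \eqref{growth} and \eqref{entropy} become
\begin{equation}\label{uy}
u'=s\left(\tfrac32-u^2\right)-\tfrac12u=-\eta u,\qquad y'=f-(3+2f)y .
\end{equation}
The equation of state does not appear in \eqref{uy}, which is what makes general bounds possible. Direct differentiation gives
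\begin{equation}\label{ids}
\begin{gathered}
f'=-(\ep+\eta)f,\qquad \sigma'=\mu\eta-\ep\sigma,\qquad \eta'=\ep\mu-\sigma\eta,\\
(\ln fD^2)'=h,\qquad \zeta'=h(4-\zeta)-3\zeta,
\end{gathered}
\end{equation}
and
\begin{equation}\label{R}
a\R=\tfrac14\kappa fD^2\zeta,\qquad a\R'=\kappa fD^2(h-\zeta)=\kappa fD^2(q-Q).
\end{equation}
Thus $d\Phi/da$ is stationary exactly when $q=Q$.

We often use the following \emph{sign rule}, which follows from an integrating factor. Suppose $G'+\alpha G\geq0$ with $\alpha$ continuous. Then $G\geq0$, provided that $G(a_i)\geq0$ in case (I), or that $G$ is bounded and $\alpha\geq{\rm const}>0$ as $a\to0$ in case (II).

\begin{lemma}\label{L}
Let $q_c=24\sqrt{23}-115$.
\begin{enumerate}
\item[(i)] Always $0<u\leq1$, $0\leq y\leq\frac15$ and $\sigma(4-\zeta)\leq6$.
\item[(ii)] As long as $\omega\leq0$, $f$ is non-increasing, $f\geq f_0(\Omega)$, and
\begin{equation}\label{sig}
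\tfrac15\sigma\leq\mu\leq\tfrac12,\qquad \tfrac52\sqrt\Omega\leq\sigma\leq\sqrt{6\Omega+\tfrac14}<\tfrac52 .
\end{equation}
In case {\rm(II)} we also have $y\geq f/(3+2f)$.
\item[(iii)] As long as $\Omega\geq1/25$, we have $u+3/(2u)+12y/u\leq5-q_c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) At $u=0$ we have $u'>0$, so $u>0$ and $y\geq0$. Put $V=u^2/(2u^2+3)-y$. From \eqref{uy},
\[
(1-u)'+\left[\tfrac12+s(1+u)\right](1-u)=\tfrac12(1-s),\qquad
V'+(3+2f)V=\frac{6u^2(1-2su+u^2)}{(2u^2+3)^2}.
\]
Both right-hand sides are non-negative, so $u\leq1$ and $V\geq0$. The last inequality is equivalent to $\sigma(4-\zeta)\leq6$, and it gives $y\leq1/5$.

(ii) Since $\eta'+(\sigma+\ep)\eta=\ep/2\geq0$, we have $\eta\geq0$. This means $f\geq f_0(\Omega)$, and it gives $f'\leq0$ and the upper bounds in \eqref{sig}. The lower bounds follow from $u\leq1$. For the last claim, apply the sign rule to $y-f/(3+2f)$ with $\alpha=3+2f$, using $f'\leq0$.

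(iii) We have $(u-\frac12)'+[\frac12+s(u+\frac12)](u-\frac12)=(5s-1)/4\geq0$, so $u\geq1/2$. Put $b=5-q_c$ and $W=bu-u^2-\frac32-12y$. Then
\[
W'+(3+2f)W=s\left[(b-2)u^2+\left(\tfrac52b-18\right)u+\tfrac32b-\tfrac92\right]+(1-s)\left[\tfrac52bu-2u^2-\tfrac92\right].
\]
The first bracket has discriminant $b^2/4-60b+288=0$, so it is non-negative. The second is positive for $1/2\leq u\leq1$. Hence $W\geq0$.
\end{proof}

\subsection{The $\Lambda$CDM model}\label{lcdm}

Let $x=(1-\Omega)/\Omega$. For $\Lambda$CDM, $x\propto a^3$ and $D=a\,{}_2F_1(\frac13,1;\frac{11}6;-x)$ \cite{sw}. That is, $D=a\sum d_n(-x)^n$ with $d_0=1$ and $d_{n+1}/d_n=(6n+2)/(6n+11)$. Solving \eqref{entropy} term by term for $x<1$ gives
\begin{equation}
\frac{d\R}{da}=\kappa\sum_{n\geq0}b_n(-x)^n,\qquad b_n=\frac{(3n+1)(3n+2)^2}{2(3n+5)}\,c_n,\qquad c_n=\sum_{j=0}^nd_jd_{n-j}.
\end{equation}
To four decimals, $b_0,\dots,b_8$ are
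\[
0.4,\ \ 2.2727,\ \ 4.1579,\ \ 5.8458,\ \ 7.3514,\ \ 8.7090,\ \ 9.9479,\ \ 11.0906,\ \ 12.1539 .
\]
For $n\geq7$ we have $c_{n+1}\leq c_n+d_{n+1}\leq\frac32c_n$, and the prefactor grows by less than $(25/22)^3<3/2$. So for $x\leq0.275$ the terms decrease from $n=7$ on, and the partial sums bracket the series. At $x=0.274$ the sum through $n=7$ exceeds $5\times10^{-5}$. At $x=0.275$ the sum through $n=8$ is below $-3\times10^{-4}$. There is therefore a stationary point $x_\Lambda$ with
\begin{equation}\label{qL}
0.274<x_\Lambda<0.275,\qquad 0.7843<\Omega_c<0.78493,\qquad 0.176<q_\Lambda<0.178,
\end{equation}
where $\Omega_c=1/(1+x_\Lambda)$ and $q_\Lambda=\frac32\Omega_c-1$. Section~\ref{hub} shows that it is the absolute minimum of $d\Phi/da$. It lies at $0.501<a_{DE}<0.502$, close to the value $0.49$ given by the fits in \cite{dp}. Acceleration begins only at $a_t=0.613$.

\subsection{The minimum precedes acceleration}

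Call an epoch $a_*>a_i$ a \emph{record} if $d\Phi/da$ has never been lower before, that is, if $\R(a)\leq\R(a_*)$ for all $a\leq a_*$. An absolute minimum of $d\Phi/da$ at $a>a_i$ is a record. In case (II), so is every epoch up to and including the first local minimum.

\begin{theorem}\label{T1}
Let $a_*$ be a record. The hypotheses below are needed only for $a\leq a_*$.
\begin{enumerate}
\item[(a)] If $\Omega\geq1/25$, then $q(a_*)\geq q_c=0.09995\ldots$, whatever the equation of state.
\item[(b)] If $\omega\leq0$, then $q(a_*)>1/10$. The constant cannot be increased.
\item[(c)] If $-1\leq\omega\leq0$ and there is a matter era, then $q(a_*)\geq q_\Lambda$. Equality holds only if $\omega\equiv-1$ and $\Omega(a_*)=\Omega_c$.
\end{enumerate}
\end{theorem}

At a record $\R'\geq0$, so $q\geq Q$ by \eqref{R}. It is therefore enough to bound $Q$.

\begin{proof}[Proof of (a) and (b)]
We first show that, for any equation of state,
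\begin{equation}\label{claim}
\sigma(a_*)<\tfrac52\quad\Longrightarrow\quad Q(a_*)>\tfrac1{10}.
\end{equation}
Let $\R_*=\R(a_*)$, which is positive. For $a\leq a_*$ define
\[
\tilde f=3y+\frac{a\R_*}{\kappa D^2},\qquad \vartheta=f/\tilde f .
\]
This is the growth rate that would produce the rate $\R_*$ at the epoch $a$. Since $a_*$ is a record, $0<\vartheta\leq1$, and $\vartheta(a_*)=1$. Put
\[
\tilde\sigma=\sigma/\vartheta,\qquad\tilde\mu=\mu/\vartheta,\qquad\tilde\zeta=4-12y/\tilde f,\qquad\tilde Q=\tilde\zeta+1-\tilde\sigma .
\]
From $\Psi-\Phi=\int\R\,da\leq a\R_*$ we get $\tilde f\geq4y$, so $\tilde\zeta\geq1$. Also $\tilde\sigma(4-\tilde\zeta)=\sigma(4-\zeta)\leq6$, so
\begin{equation}\label{strip}
\tilde Q\geq5-\tilde\sigma-\frac6{\tilde\sigma}=\frac1{10}+\frac{(\tilde\sigma-\frac{12}5)(\frac52-\tilde\sigma)}{\tilde\sigma}.
\end{equation}
From \eqref{uy}, $(\ln\tilde f)'=\tilde\zeta-3+3\vartheta-2f$ and $(\ln u)'=\vartheta\tilde\mu-\frac12$. Using $\tilde\sigma=\tilde f\,[1+3/(2u^2)]$, we find
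\[
\tilde\zeta'=\tilde\zeta(4-\tilde\zeta-3\vartheta),\qquad
\tilde\sigma'=\tilde\sigma(\tilde\zeta-3+3\vartheta)-\vartheta(\tilde\sigma^2+\tilde\mu^2)+\tfrac12(\tilde\sigma+\tilde\mu).
\]
Hence
\begin{equation}\label{Qt}
\begin{split}
\tilde Q'={}&\vartheta\left[\tilde\zeta(1-\tilde\zeta)+\tilde\sigma(\tfrac12-\tilde Q)-\tilde\mu(\tfrac12-\tilde\mu)\right]\\
&+(1-\vartheta)\left[\tilde\zeta(4-\tilde\zeta)+\tilde\sigma(3-\tilde\zeta)-\tfrac12(\tilde\sigma+\tilde\mu)\right].
\end{split}
\end{equation}

Consider the closed set $B=\{\tilde\sigma\leq\frac{12}5,\ \tilde Q\leq\frac1{10}\}$. The solution starts outside $B$: in case (I) $\tilde Q=5-\tilde\sigma$ at $a_i$, and in case (II) $\tilde\sigma\to\infty$ as $a\to0$. By \eqref{strip}, just before a first entry into $B$ we would have $\tilde Q>1/10$. At the entry, therefore, $\tilde Q=1/10$ and $\tilde Q'\leq0$.

At such a point $\tilde\sigma=\tilde\zeta+\frac9{10}$ and $1\leq\tilde\zeta\leq\frac32$. The first bracket in \eqref{Qt} is then at least $-\tilde\zeta^2+\frac75\tilde\zeta+\frac9{25}-\frac1{16}>0$. The second is positive because $\tilde\mu<\tilde\sigma$. So $B$ is never entered. Together with \eqref{strip}, this proves \eqref{claim}.

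The inequality in (b) now follows from \eqref{sig}. Its optimality is proved in Theorem~\ref{T3}.

For (a), it remains to treat $\sigma(a_*)\geq5/2$. Put $A_1=u+3/(2u)$ and $A_2=12y/u$, so that $Q=5-sA_1-A_2/s$. Then $A_2/s\leq6/\sigma<\sigma\leq A_1$. By Lemma~\ref{L}(iii),
\[
Q=5-A_1-A_2+(1-s)(A_1-A_2/s)\geq q_c. \qedhere
\]
\end{proof}

\begin{proof}[Proof of (c)]
Now $\Omega$ is non-increasing and $q\geq\frac32\Omega-1$. If $\Omega(a_*)>\Omega_c$, this already gives $q>q_\Lambda$. If $\Omega(a_*)\leq0.51$, then $\zeta(a_*)=\tilde\zeta(a_*)\geq1$ and \eqref{sig} give $Q\geq2-\sqrt{3.31}>0.18$. The range in between takes two steps.

\emph{Step 1. At an epoch $a_1$ with $\Omega=\Omega_c$ we have $Q\geq q_\Lambda$, with equality only if $\omega=-1$ for all $a\leq a_1$.}

Let bars denote the $\Lambda$CDM solution with $\bar\Omega(a_1)=\Omega_c$. Write $\Delta s=\bar s-s$, and similarly $\Delta u$ and $\Delta y$. Since $(\ln x)'=-3\omega\leq3$, we have $\Delta s\geq0$ for $a\leq a_1$. From \eqref{uy},
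\begin{align*}
\Delta u'&=(\tfrac32-u^2)\Delta s-\left[\tfrac12+\bar s(u+\bar u)\right]\Delta u,\\
\Delta y'&=u(1-2y)\Delta s+\bar s(1-2\bar y)\Delta u-(3+2\bar su)\Delta y .
\end{align*}
In particular $\Delta u\geq0$. Put $c=1.75+1.13\,\bar s$ and $Z=12\Delta y-c\,\Delta u$. Then
\begin{equation}\label{Z}
\begin{split}
Z'+(3+2\bar su)Z={}&\left[12u(1-2y)-c(\tfrac32-u^2)\right]\Delta s\\
&+\left[12\bar s(1-2\bar y)-c'-\tfrac52c\right]\Delta u+c\bar s(\Delta u)^2 .
\end{split}
\end{equation}
The first bracket is positive, because $u\geq f\geq f_0(\Omega_c)>0.863$, $y\leq1/5$ and $c\leq2.88$.

For the second, let $G=12(1-2\bar y)-9+1.8\bar s$. Using $\bar f\leq\bar s$ and $\bar s'=-\frac32\bar s(1-\bar s^2)$, we get
\[
G'+(3+2\bar s)G\geq(1-\bar s)^2(9+2.7\bar s),
\]
so $G\geq0$. The second bracket is therefore at least
\[
(1-\bar s)(1.695\,\bar s^2+3.495\,\bar s-4.375),
\]
which is non-negative since $\bar s>0.885$. Hence $Z(a_1)\geq0$, strictly unless $\Delta s\equiv0$.

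At $a_1$ we subtract the identity $fQ=5f-f^2-\frac32\Omega-12y$ for the two solutions and use $\bar Q=q_\Lambda$. This gives
\[
f(Q-q_\Lambda)=12\Delta y-(5-q_\Lambda-f-\bar f)\,s\,\Delta u\geq Z ,
\]
because $5-q_\Lambda-f-\bar f<3.1$, while $s<0.886$ implies $c/s>3.1$.

\emph{Step 2. If $Q=q_\Lambda$ and $0.51\leq\Omega\leq\Omega_c$, then $Q'>0$.}

With $\tau=\frac52-\sigma$, Eq.~\eqref{ids} gives
\[
Q'=\tfrac12-5Q+(\tfrac52+Q)\tau-\tau^2-\mu\eta-(2\tau-Q)\ep .
\]
By \eqref{sig} we have $0.27<\tau<0.715$, $\mu\eta\leq\frac\tau5(\frac12-\frac\tau5)$ and $\ep\leq\frac32(1-\Omega)\leq\frac14\tau(5-\tau)$. The right-hand side decreases with $Q$, so we may replace $Q$ by $0.178$. We obtain
\[
Q'\geq-0.39+2.8005\,\tau-3.5045\,\tau^2+0.5\,\tau^3 .
\]
This cubic is concave on $[0.27,0.715]$, and its end values exceed $0.12$ and $0.003$. It is thus positive.

If $\Omega=\Omega_c$ at some $a_1\leq a_*$, Steps 1 and 2 give $Q(a_*)\geq q_\Lambda$, with equality only in the stated case. Otherwise $\Omega<\Omega_c$ at all times. Then, as $a\to0$, $Q$ tends to $\frac12-2f_i(2f_i-1)/(3+2f_i)$ with $f_i=f_0(\Omega_i)<0.87$. This limit exceeds $0.22$, and Step 2 gives $Q(a_*)>q_\Lambda$.
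\end{proof}

\subsection{Existence and uniqueness of the minimum}

\begin{theorem}\label{T2}
Assume a matter era and $\omega<0$. Assume that $q$ is of class $C^2$, with $q>0$ for $a<a_t$ and $q\leq0$ afterwards, and that
\begin{equation}\label{crit}
\ep'\geq0,\qquad\ep''+\tfrac52\ep'\geq0\qquad\text{for }a\leq a_t .
\end{equation}
Then $d\Phi/da$ attains its absolute minimum at exactly one point $a_{DE}$, and $a_{DE}<a_t$. This minimum is non-degenerate. It is the only stationary point in $a\leq a_t$ with $d\Phi/da<0$. Moreover $h\geq1$ for $a\leq a_{DE}$, and
\begin{equation}\label{third}
6\Omega\geq(1+\ep)(2+\ep)\qquad\text{at }a_{DE}.
\end{equation}
\end{theorem}

\begin{proof}
Since $\R\to0^+$ as $a\to0$, $\R$ has a positive maximum on every interval $(0,a_1]$. It is attained at a record, hence before $a_t$ by Theorem~\ref{T1}(b). This proves existence.

Now let $a\leq a_t$, so that $0<\ep\leq1/2$. From $(\ep-\eta)'+\sigma(\ep-\eta)=\ep'+2f\ep$ we get $\eta\leq\ep$. Therefore $\sigma'\leq-2f\ep$ and $h'=\sigma'-\ep'<0$. By \eqref{ids}, the function $P=h-\zeta=q-Q$ satisfies
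\begin{equation}\label{P}
P'+(3+h)P=J,\qquad J=h'+h(h-1).
\end{equation}
By \eqref{R}, a stationary point with $\R>0$ lies in the initial interval on which $h>0$. Where $0<h\leq1$ we have $J<0$. Where $h\geq1$ we use
\[
J'=(2h-1-\ep)\sigma'-(2h-1+\sigma)\ep'-\ep''+(\mu-\eta)\eta' .
\]
There $\sigma\geq3/2$ and $2f=h+\ep+\eta\geq1+\ep$. Also $\mu\geq3/10$, so $0<\mu-\eta\leq1/2$, and $\eta'\leq\ep/2$. Hence
\[
J'\leq-\ep(1-\ep^2)-\tfrac52\ep'-\ep''+\tfrac14\ep\leq-\tfrac12\ep<0 .
\]
So while $h>0$, $J$ changes sign at most once, from positive to negative. The function $P\exp\int(3+h)\,dN$ tends to zero as $a\to0$, and its derivative has the sign of $J$. It therefore has at most one zero, and $J<0$ there. This proves uniqueness and non-degeneracy.

Finally, $a_{DE}$ is a record, so $h=\zeta\geq1$ there, and $h$ is larger at earlier times. Then $\sigma\geq\frac32+\ep$, and \eqref{sig} gives \eqref{third}.
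\end{proof}

Suppose in addition that $\omega\geq-1$ and $\ep'\leq\ep(3-2\ep)$. The latter says that the jerk is at most $1$. Integrating it from $\ep(a_{DE})\leq\frac12-q_\Lambda$ to $\ep=\frac12$ yields
\begin{equation}\label{gap}
\frac{1+z_{DE}}{1+z_t}\geq(2x_\Lambda)^{-1/3}>1.22,
\end{equation}
where $z_{DE}$ and $z_t$ are the redshifts of the minimum and of the transition. The first inequality is an equality for $\Lambda$CDM.

\subsection{Entropy of the comoving density}\label{comoving}

Equation \eqref{entropy} holds $\Psi$ and $\kappa$ fixed although the physical density dilutes. One may prefer the entropy $\Phi_c$ of the comoving density $a^3\rho$. The second-order expansion used in \cite{pandey26} then gives $\Phi_c={\rm const}-\kappa D^2/2$, so $d\Phi_c/da=-\kappa fD^2/a$. This is stationary when $h=1$, that is, when $q=2-\sigma$. For $\omega\leq0$, Eq.~\eqref{sig} shows that at such a point
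\begin{equation}\label{com}
2-\sqrt{6\Omega+\tfrac14}\leq q\leq2-\tfrac52\sqrt\Omega .
\end{equation}
With this definition the minimum can coincide with the transition, but only if $5/8\leq\Omega(a_t)\leq16/25$.

\section{Tsallis holographic dark energy}\label{S3}

\subsection{Expression of energy density}

For an IR cutoff $\Pi$, the THDE density is $\rho_{DE}=A\Pi^{2\delta-4}$ with $A>0$ \cite{tavayef}. As it is positive, Theorem~\ref{T1}(a) applies to every cutoff and every $\delta$. We now check the hypotheses of the stronger statements. The backgrounds are those of \cite{tavayef,notes}, written with
\begin{equation}
\nu=\delta-1,\qquad X=1-\Omega,\qquad X'=2\ep\Omega,\qquad x'=2\ep(1+x).
\end{equation}

\subsection{Hubble horizon cutoff}\label{hub}

Let $\Pi=1/H$ and $\delta>1$. The Friedmann equation is then that of Dvali and Turner \cite{dt}. From $X\propto H^{-2\nu}$ we obtain
\begin{equation}\label{xi}
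\xi\equiv\tfrac23\ep=\frac{\nu x}{1+\nu x},\qquad
\omega=-\frac{\nu(1+x)}{1+\nu x},\qquad
\xi'=3\xi(1-\xi)\left[\nu(1-\xi)+\xi\right].
\end{equation}
So $\xi$ increases from $0$ to $1$, and the transition is at $\xi=1/3$. For $\xi\leq1/3$,
\[
\xi''/\xi'=3\nu(1-\xi)(1-3\xi)+3\xi(2-3\xi)>0 .
\]
Thus Theorems~\ref{T1}(b) and \ref{T2} hold for every $\delta>1$. For $1<\delta\leq2$, Theorem~\ref{T1}(c) and Eq.~\eqref{gap} hold as well. The case $\delta=2$ is $\Lambda$CDM, so the point $x_\Lambda$ of Section~\ref{lcdm} is indeed its absolute minimum.

The system is autonomous, so the values $\Omega_*$ and $q_*$ at the minimum depend only on $\delta$. A similar universality underlies \cite{sen}. Eliminating $H$ between $X\propto H^{-2\nu}$ and $\Omega\propto a^{-3}H^{-2}$ gives
\begin{equation}\label{aDE}
a_{DE}^3=\frac{\Omega_{m0}}{\Omega_*(\delta)}\left[\frac{1-\Omega_*(\delta)}{1-\Omega_{m0}}\right]^{1/(\delta-1)} .
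\end{equation}

\begin{theorem}\label{T3}
The map $\delta\mapsto\Omega_*(\delta)$ is a strictly increasing bijection from $(1,\infty)$ onto $(\frac13,1)$. Moreover $q_*\to1/10$ as $\delta\to\infty$.
\end{theorem}

\begin{proof}
Let $t\geq0$ be the number of $e$-folds before the minimum. Let $\partial$ denote the derivative with respect to $\nu$ at fixed $t$ and fixed $\Omega(t=0)$. The functions $u$ and $y$ are bounded solutions of uniformly damped equations, so they are differentiable in $\nu$. Put $L=\partial\ln s$ and $U=\partial\ln u$.

We have $t=\int d\ln s/\ep$, and at fixed $s$ the $\nu$-derivative of $\ln\ep$ is $(1-\xi)/\nu$. Hence
\[
0\leq L(t)=\frac{\ep(t)}\nu\int_0^t(1-\xi)\,dt\leq\frac{\ep_*t}{\nu}.
\]
From \eqref{uy},
\[
U'=\mu L-\sigma U,\qquad(\partial y)'=(1-2y)f(L+U)-(3+2f)\,\partial y .
\]
Before the minimum $0<\mu\leq1/2$ and $\sigma\geq3/2$. The first equation thus gives
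\[
0\leq U_*\leq\frac{2\ep_*}{9\nu},\qquad U(t)\leq U_*\exp\int_0^t\sigma\,dt .
\]
We integrate the second equation using $f(t)\exp(-\int_0^t2f\,dt)=f_*\exp(-\int_0^th\,dt)$. By Lemma~\ref{L}(ii), $1-2y\leq3/(3+2f_*)$. Also $3+h\geq4$ and $3+h-\sigma\geq\frac52-\ep_*$. Therefore
\[
\frac{12\,\partial y}{f}\bigg|_{t=0}\leq\frac{36}{3+2f_*}\left[\frac{\ep_*}{16\nu}+\frac{U_*}{\frac52-\ep_*}\right].
\]
At $t=0$ we have $L=0$ and $\zeta=h$, so $\partial Q=(\frac92+\ep-2f)U-12\,\partial y/f$. Since $\partial q=-\ep(1-\xi)/\nu$ there,
\[
\partial P\leq\frac{\ep_*}\nu\left(\xi_*-1+\frac9{16}\right)+CU_*,\qquad
C=\frac{36}{(3+2f_*)(\frac52-\ep_*)}+2f_*-\ep_*-\frac92 .
\]
Now $\frac12\leq f_*\leq1$, and $0<\ep_*<\frac25$ by Theorem~\ref{T1}(b). The function $C$ is convex in each variable and is below $3/5$ at the four corners of this rectangle. So $C<3/5$. With $\xi_*<4/15$ we find
\[
\partial P<\frac{\ep_*}\nu\left(-\frac{11}{15}+\frac9{16}+\frac2{15}\right)=-\frac{3\ep_*}{80\nu}<0 .
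\]
At the minimum $P'<0$, so $P$ increases with $\Omega$. The implicit function theorem gives $d\Omega_*/d\nu>0$.

By \eqref{third}, $\Omega_*>1/3$. As $\nu\to0$, Eq.~\eqref{xi} then shows that $\ep$ and $\ep'$ tend to zero at the minimum, and so does $\eta\leq\ep$. From $J<0$ we get $0\leq h(h-1)<\ep\sigma+\ep'$, so $h\to1$. Hence $6\Omega_*=\sigma^2-\mu^2\to2$.

As $\nu\to\infty$, the bound $\xi_*<4/15$ gives $x_*<4/(11\nu)$, so $\Omega_*\to1$. Lemma~\ref{L} gives $f_*\to1$ and $y_*\to1/5$. Thus $q_*=Q\to5-\frac52-\frac{12}5=\frac1{10}$.
\end{proof}

For $\Omega_{m0}=0.315$, Eq.~\eqref{aDE} and $\Omega_*>1/3$ give $a_{DE}^3<0.974^{1/(\delta-1)}$. So $a_{DE}$ vanishes faster than any power of $\delta-1$, and no linear law holds on $1<\delta\leq2$.

We can also test the values tabulated in \cite{bhatta}. For $\delta=1.5$ and $1.9$, Theorem~\ref{T1}(c) gives $x_*<0.275/\nu$. For $\delta=1.1$, Eq.~\eqref{third} gives $x_*<1.35$. In all three cases Eq.~\eqref{aDE} yields $a_{DE}<0.51$. The reported values $0.74$, $1.69$ and $0.62$ are therefore incompatible with Eqs.~\eqref{growth} and \eqref{entropy}.

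Finally, $\Omega(a_t)=2\nu/(2\nu+1)$. By \eqref{com}, the minimum for the comoving entropy can coincide with the transition only if $11/6\leq\delta\leq17/9$.

\subsection{Particle horizon cutoff}

Let $\Pi=R_p=a\int_0^tdt/a$ and $\delta>1$. Put $\Sigma=1/(HR_p)$, $v=-3\omega$ and $\theta=\Sigma-q$. From $(\ln R_p)'=1+\Sigma$,
\begin{equation}
v=2\nu+1+2(\nu-1)\Sigma,\qquad\ep=\tfrac12vX,\qquad X'=vX\Omega,\qquad\Sigma'=-\Sigma\theta .
\end{equation}
The solution with a matter era leaves the saddle point $(X,\Sigma)=(0,\frac12)$. Write
\[
\ep'=T_1+T_2,\qquad T_1=(1-\nu)X\Sigma\theta,\qquad T_2=v\ep\Omega=\tfrac12v^2X\Omega .
\]
With $\alpha=\Sigma[1-(1-\nu)X]>0$ we have $\theta'+\alpha\theta=T_2$, so $\theta>0$. Hence $\Sigma$ decreases from $1/2$, $\theta<\ep$, and $v$ lies between $3\nu$ and $2\nu+1$. In particular $\omega<0$ and $X\to1$.

At late times $\theta\to\nu(1+\Sigma_\infty)>0$, which forces $\Sigma\to0$ and $q\to-\nu$. So acceleration does begin. Differentiating once more,
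\[
T_1'=(v\Omega-\theta-\alpha)T_1+(1-\nu)X\Sigma T_2,\qquad T_2'=\left(2v'/v+v\Omega-2\ep\right)T_2,
\]
where $v'=2(1-\nu)\Sigma\theta$. Suppose $\ep\leq1/2$.

If $\nu\leq1$, then $T_1\geq0$, $v'\geq0$ and $\theta+\alpha\leq1$. So $T_1'\geq-T_1$ and $T_2'\geq-T_2$. Hence $\ep'>0$ and $\ep''\geq-\ep'$.

If $\nu>1$, then $v>2\nu+1>3$ and $X\leq1/v$. This gives $(\nu-1)X\Sigma<1/4$ and $2|v'|/v<1/2$, while $v\Omega=v-2\ep>2$. Therefore $|T_1|<\ep/4$ and $T_2>2\ep$, so $\ep'>0$. Also $T_1'\geq-T_2/2$ and $T_2'\geq T_2/2$, so $\ep''\geq0$.

In both cases \eqref{crit} holds, and $\ep$ crosses $1/2$ only once. Theorems~\ref{T1}(b) and \ref{T2} thus apply for every $\delta>1$. For $1<\delta\leq2$ we have $v\leq3$ and
\[
\ep(3-2\ep)-\ep'=(1-\nu)\left[2\ep(1+\Sigma)-X\Sigma\theta\right]\geq0,
\]
so Theorem~\ref{T1}(c) and Eq.~\eqref{gap} apply too.

\subsection{Granda and Oliveros horizon cutoff}

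Here $\rho_{DE}=A(mH^2+n\dot H)^{2-\delta}$. We assume $n>0$, $\beta\equiv m/n-\frac32>0$ and $1\leq\delta<2$. We consider any solution that has a matter era and ends in an accelerating phase that never stops. From $X\propto H^{-2\nu}(\beta+\ep)^{1-\nu}$,
\begin{equation}\label{GO}
(1-\nu)\ep'=(\beta+\ep)K,\qquad K=\frac{2\ep}x-2\nu E,\qquad E=\tfrac32-\ep,
\end{equation}
and
\[
K'=\frac{2(\beta+\ep)(\nu+1/x)}{1-\nu}\,K-\frac{4\ep^2(1+x)}{x^2}.
\]
Suppose $K\leq0$ at some time. Then $K\leq0$ afterwards and $\ep$ is non-increasing. Lasting acceleration requires $\ep\geq1/2$ from then on. But then $K$ decreases strictly, so $\ep'$ eventually stays below a negative constant, which is a contradiction. Hence $K>0$ always, so $\ep>0$ and $\ep'>0$. Since $\ep$ is monotone and $\Omega$ has a positive limit, $\ep\to0$ as $a\to0$. There is thus exactly one transition.

We claim that $\ep''\geq-2\ep\ep'$ for $\ep\leq1/2$, which implies \eqref{crit}. For $\nu=0$, $\ep'$ is proportional to $X'=2\ep\Omega$, so $\ep''/\ep'=\ep'/\ep-2\ep$ and the claim holds.

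For $\nu>0$ and $E>0$, put
\[
k=\frac K{(1-\nu)E},\qquad p=\frac{2\ep}{xE}=(1-\nu)k+2\nu,\qquad g=\ep+\nu E .
\]
Then $\ep'=(\beta+\ep)Ek$, and differentiating $p$ gives
\begin{equation}\label{p}
\frac{p'}p=\left(g+\frac{3\beta}{2\ep}\right)(k-k_0),\qquad k_0=\frac{2}{1+3\beta/(2\ep g)} .
\end{equation}
The function $k_0$ increases with $\ep$, hence with time. If $k<k_0$ at some time, then $k$ decreases from then on. Since $E'=-(\beta+\ep)kE$, $E$ stays positive and the solution continues for all $N$. Equation \eqref{p} then forces $p\to0$, contradicting $p>2\nu$.

So $k\geq k_0$, and therefore $k'/k\geq p'/p\geq(\beta+\ep)(k-k_0)$. It follows that
\[
\frac{\ep''}{\ep'}\geq\frac{k'}k-(\beta+\ep)k\geq-(\beta+\ep)k_0\geq-2\ep,
\]
where the last step uses $g\leq3/2$. Theorems~\ref{T1}(b) and \ref{T2} thus apply to all these solutions.

The GO examples in \cite{bhatta} have $\beta=0.1$ and $\delta<1$. They have no matter era of type (II), since $H\to\infty$ would force $\ep\to-\beta$ and hence $\Omega'/\Omega\to2\beta$. They are still covered by Theorem~\ref{T1}(a), with initial data (I), as long as $\Omega\geq1/25$.

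\subsection{Ricci horizon cutoff}

The density $\rho_{DE}=\lambda(\dot H+2H^2)^{2-\delta}$ is the GO case with $\beta=1/2$. So for $1\leq\delta<2$, every solution with a matter era and lasting acceleration has a unique minimum, at which $q>1/10$.

As an example take $\delta=\lambda=1$, as in \cite{bhatta}. Then $\ep=3X-\frac12$ and $\Omega_i=5/6$, and the background is
\[
\Omega=\frac{0.315}{0.378+0.622\,a^5}.
\]
The transition is at $X=1/3$, that is, at $a_t=0.686$. Until then $\omega\geq-1$, so Theorem~\ref{T1}(c) gives $a_{DE}<0.62$. The value $a_{DE}=0.59$ found in \cite{bhatta} respects this bound. The corresponding redshift $0.69$ is not, however, the transition redshift of the model, which is $0.46$.

\section{Conclusions}\label{S4}

For the entropy equation \eqref{entropy}, the minimum of $d\Phi/da$ is reached while the Universe is still decelerating. The bounds of Theorem~\ref{T1} need no parametrization of the dark energy. Both sharp constants come from THDE with the Hubble cutoff: $q_\Lambda$ is attained at $\delta=2$, and $1/10$ is approached as $\delta\to\infty$. The constant for an arbitrary equation of state is within $5\times10^{-5}$ of the best possible one. Table~\ref{tab} collects the results.

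It follows that $z_{DE}$ should not be equated with the measured transition redshift when constraining a model. For the Hubble and particle horizon cutoffs with $1<\delta\leq2$, doing so overestimates the model's $1+z_t$ by more than $22\%$. The minimum is nevertheless a well-defined probe. It is unique for all four cutoffs in the ranges above, and for the Hubble cutoff the matter fraction at the minimum fixes $\delta$.

Our results assume linear growth, no radiation, and a dark energy that neither clusters nor interacts with matter. We have not shown that $a_{DE}$ itself is monotone in $\delta$. Nor have we treated uniqueness for GO and Ricci solutions with transient acceleration, or outside the stated parameter ranges.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|l|}
\hline
Model or IR cutoff & Range & $q$ at the minimum & Uniqueness\\
\hline
Any smooth dark energy & $\Omega\geq1/25$ & $\geq24\sqrt{23}-115$ & --\\
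 & $\omega\leq0$ & $>1/10$ (sharp) & see Theorem~\ref{T2}\\
 & $-1\leq\omega\leq0$ & $\geq q_\Lambda$ (sharp) & see Theorem~\ref{T2}\\
\hline
Hubble, particle horizon & $1<\delta\leq2$ & $\geq q_\Lambda$ & yes\\
 & $\delta>2$ & $>1/10$ & yes\\
\hline
GO ($n>0$, $m/n>3/2$), Ricci & $1\leq\delta<2$ & $>1/10$ & yes\\
\hline
\end{tabular}
\caption{Bounds at the absolute minimum of $d\Phi/da$ for solutions with a matter era. Here $0.176<q_\Lambda<0.178$. The last row assumes lasting acceleration.}\label{tab}
\end{table}

\begin{thebibliography}{99}
\bibitem{cohen} A.~G. Cohen, D.~B. Kaplan, A.~E. Nelson, Phys. Rev. Lett. \textbf{82}, 4971 (1999).
\bibitem{li} M. Li, Phys. Lett. B \textbf{603}, 1 (2004).
\bibitem{tsallis} C. Tsallis, L.~J.~L. Cirto, Eur. Phys. J. C \textbf{73}, 2487 (2013).
\bibitem{tavayef} M. Tavayef, A. Sheykhi, K. Bamba, H. Moradpour, Phys. Lett. B \textbf{781}, 195 (2018).
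\bibitem{notes} M. Abdollahi Zadeh, A. Sheykhi, H. Moradpour, K. Bamba, Eur. Phys. J. C \textbf{78}, 940 (2018).
\bibitem{go} L.~N. Granda, A. Oliveros, Phys. Lett. B \textbf{669}, 275 (2008).
\bibitem{ricci} C. Gao, F. Wu, X. Chen, Y.-G. Shen, Phys. Rev. D \textbf{79}, 043511 (2009).
\bibitem{das26} B. Das, arXiv:2604.21490.
\bibitem{pandey} B. Pandey, Mon. Not. R. Astron. Soc. \textbf{471}, L77 (2017).
\bibitem{pd} B. Pandey, B. Das, Mon. Not. R. Astron. Soc. \textbf{485}, L43 (2019).
\bibitem{dp} B. Das, B. Pandey, Mon. Not. R. Astron. Soc. \textbf{492}, 3928 (2020), arXiv:1907.00331.
\bibitem{dph} B. Das, B. Pandey, arXiv:2011.07337.
\bibitem{bhatta} S. Bhattacharjee, \emph{Growth Rate and Configurational Entropy in Tsallis Holographic Dark Energy}, arXiv:2011.13135.
\bibitem{mutual} B. Pandey, arXiv:2307.12959.
\bibitem{cg} A. Chatterjee, Y. Gong, arXiv:2603.05009.
\bibitem{pandey26} B. Pandey, arXiv:2605.28797.
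\bibitem{calderon} R. Calderon, D. Felbacq, R. Gannouji, D. Polarski, A.~A. Starobinsky, arXiv:1908.00117.
\bibitem{sen} A.~A. Sen, P. Mukherjee, arXiv:2611.23200.
\bibitem{planck} Planck Collaboration, Astron. Astrophys. \textbf{641}, A6 (2020).
\bibitem{linder} E.~V. Linder, arXiv:astro-ph/0603584.
\bibitem{sw} V. Silveira, I. Waga, Phys. Rev. D \textbf{50}, 4890 (1994).
\bibitem{dt} G. Dvali, M.~S. Turner, arXiv:astro-ph/0301510.
\end{thebibliography}

\end{document}
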